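\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Remark}[Def]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\dS}{\mathrm{d}_\Sigma}
\newcommand{\cS}{\tilde\delta_\Sigma}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rg}{rg}

\title[The energy density of the photon field]
{A short proof of the formula for the renormalised energy density of the photon field with obstacles and media}
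\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strohmaier expressed the renormalised energy density of the quantised electromagnetic field, in the presence of perfect conductors and an inhomogeneous medium, through local traces of functions of the Laplace operator on differential forms. This note gives a short, self-contained proof of his theorem. It uses no resolvent expansions, no kernel estimates and no microlocal analysis. It also needs no assumption on the boundary of the obstacles or on the geometry at infinity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A perfectly conducting obstacle changes the vacuum of the quantised electromagnetic field. As in Kay's treatment of the Casimir effect \cite{Kay}, the change can be measured locally. One takes the difference of the two-point functions with and without the obstacle and inserts it into the classical expression for the stress energy tensor. Strohmaier \cite[Theorem 6.4]{St} did this on manifolds that are Euclidean near infinity, allowing for an inhomogeneous medium, and proved that the resulting energy density is
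\begin{equation}\label{formula}
 T_{00}(t,x)=
 -\frac14\tr_{\Lambda^1T_x^*\Sigma}\left((\Delta^{-\frac12}-\Delta_\circ^{-\frac12})\,\cS\dS\right)
 -\frac14\tr_{\Lambda^2T_x^*\Sigma}\left(\dS(\Delta^{-\frac12}-\Delta_\circ^{-\frac12})\,\cS\right).
\end{equation}
Here $\Delta$ is the Laplace operator of the medium on forms, with relative boundary conditions on the obstacles, and $\Delta_\circ$ is the same operator without obstacles. The aim of this note is a simpler proof of this result, which is Theorem \ref{main} below.

There are two difficulties. The two-point functions are defined through negative powers of $\Delta$, although zero lies in the continuous spectrum and may also be an eigenvalue. Secondly, their difference must be shown to be smooth near the diagonal. In \cite{St} the negative powers are controlled by the low energy resolvent expansions of Strohmaier and Waters \cite{SW1}. Smoothness at equal times comes from integrating the difference of the resolvents, with these expansions at low energy and the parameter-dependent pseudodifferential calculus at high energy. A wave equation then carries it to nearby times.

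Later work on related questions uses tools of similar depth. For the scalar field in $\R^d$, Fang and Strohmaier \cite[Section 2]{FS} obtain smoothness either from the uniqueness theorem for Hadamard singularities or from bounds on resolvent kernels. For Lipschitz obstacles in $\R^3$, Strohmaier and Waters \cite{SW2} analyse the operators in \eqref{formula} by layer potentials, which also gives decay and trace class properties that are not considered here. Contini and Strohmaier \cite{CS} construct scalar Hadamard states on spacetimes with timelike boundary using the $b$-calculus.

The proof given here consists of two observations about the first order Maxwell operator $L$ and its positive and negative parts $L_\pm=\frac12(|L|\pm L)$.
\begin{itemize}
\item The negative powers of $\Delta$ cancel in the two-point function of the field strength, which is simply the kernel of $L_+e^{-\rmi(t-t')L}$ (Proposition \ref{twopoint}).
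\item The difference $L_+e^{-\rmi zL}-L_{\circ,+}e^{-\rmi zL_\circ}$ is holomorphic in the lower half-plane, and the corresponding difference of negative parts is holomorphic in the upper half-plane. By finite propagation speed they agree locally for small real $z$. The glued kernel solves an elliptic equation in all variables, so it is smooth (Theorem \ref{smooth}).
\end{itemize}
At $z=0$ the difference is $\frac12(|L|-|L_\circ|)$, and this gives \eqref{formula}.

The ingredients have a history. The Maxwell operator on arbitrary domains was studied by Birman and Solomyak \cite{BS}, and the description of photons by its positive frequency solutions is familiar in physics \cite{BB}. The closest precursor of the smoothness argument is Masuda's proof \cite{Ma} that square roots of elliptic operators are anti-local, which combines finite propagation speed with analytic continuation across the real time axis. Gluing the two Wightman functions of a static state where the commutator vanishes is also standard, see Fulling and Ruijsenaars \cite{FR}. Here the gluing is applied to the difference of two states, whose commutators cancel even on the diagonal. Finite propagation speed was used to localise functions of the Laplacian by Cheeger, Gromov and Taylor \cite{CGT}, and elliptic equations in imaginary time were used to construct Hadamard states by G\'erard and Wrochna \cite{GW}.

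Only definitions are taken from \cite{St}. Besides basic Hilbert space theory and complex analysis, the proof uses the Schwartz kernel theorem and interior elliptic regularity. The latter says that a distribution is smooth if it is annihilated by a differential operator with smooth coefficients whose principal symbol is invertible at all non-zero covectors (see \cite[Chapter 5]{Ta}). The paper \cite{St} also constructs a representation of the whole vector potential, including its zero modes. The states in \eqref{formula} do not depend on that construction, and it is not reproved here.

\subsection{The setting}
Let $(\Sigma_\circ,h)$ be a Riemannian manifold without boundary of dimension $d\geq2$, and let $\Sigma\subset\Sigma_\circ$ be an open subset. Its complement is the union of the obstacles. The medium is described by positive functions $\epsilon,\mu\in C^\infty(\Sigma_\circ)$. The spacetime is $M=\R\times\Sigma$ with metric $g=-\der t^2+h$. A subscript $\circ$ marks objects constructed on $\Sigma_\circ$ instead of $\Sigma$.

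This contains the setting of \cite[Theorem 6.4]{St}. There $d\geq 3$, the manifold $\Sigma_\circ$ is complete, oriented and Euclidean near infinity, $\Sigma$ is connected, the obstacles are compact with smooth boundary, and $\epsilon=\mu=1$ outside a compact set.

\subsection{Conventions}

\subsubsection{Inner products}
On $p$-forms on $\Sigma$ let $\tau$ be multiplication by $\epsilon^2\mu(\epsilon\mu)^{-p}$, so that $\tau=\epsilon$ for $p=1$ and $\tau=\mu^{-1}$ for $p=2$. We write $\la\cdot,\cdot\ra$ both for the fibre inner product $\la\tau\,\cdot,\cdot\ra_h$ and for its integral with respect to the Riemannian volume. All $L^2$-spaces are complex and carry this inner product, which is linear in the first argument. Extension by zero embeds $L^2(\Sigma)$ in $L^2(\Sigma_\circ)$. A test form is a smooth form with compact support.

\subsubsection{Forms on spacetime}
A form $w=w_0\wedge\der t+w_\Sigma$ on $M$ is identified with the time-dependent pair $w(t)=(w_0(t),w_\Sigma(t))$ of forms on $\Sigma$. A dot denotes $\partial_t$. Pairs carry the positive inner product $\la\cdot,\cdot\ra$ of the direct sum, and also the indefinite product
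$$
 [w,w']=-\la w_0,w_0'\ra+\la w_\Sigma,w'_\Sigma\ra .
$$
The codifferential $\tilde\delta$ on $M$ is the formal adjoint of $\der$ with respect to $\int[\cdot,\cdot]\,\der t$, and $\cS$ is the formal adjoint of $\dS$ with respect to $\la\cdot,\cdot\ra$. On one-forms $\der w=(\dS w_0-\dot w_\Sigma,\dS w_\Sigma)$. Hence for a two-form $f=(\alpha,\beta)$
\begin{equation}\label{codiff}
 \tilde\delta f=(\cS\alpha,\,-\dot\alpha+\cS\beta).
\end{equation}

\subsubsection{Local traces}
Integral kernels refer to the Riemannian volume. If an operator $R$ on sections of a bundle $W$ has a continuous kernel $r(x,y)\in W_x\otimes W_y^*$, its local trace is $\tr_{W_x}(R)=\tr r(x,x)$. Differences such as those in \eqref{formula} are regarded as maps from test forms on $\Sigma$ to distributions on $\Sigma$.

\section{The classical Maxwell operator}

From now on $\dS$ denotes the closure in $L^2(\Sigma;\Lambda_\C^\bullet T^*\Sigma)$ of the exterior derivative on test forms, and $\cS$ its Hilbert space adjoint. Thus $\dom\cS$ consists of all $w\in L^2$ for which the distribution $\cS w$ is in $L^2$. The Laplace operator with relative boundary conditions is $\Delta=\cS\dS+\dS\cS$. It preserves the degree and commutes with complex conjugation. Its principal symbol is the scalar $|\xi|_h^2/(\epsilon\mu)$.

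Since $\rg\dS\subset\ker\dS$, we have the weak Hodge decomposition (compare \cite{BL})
$$
 L^2=\calH\oplus\overline{\rg\cS}\oplus\overline{\rg\dS},\qquad \calH=\ker\dS\cap\ker\cS .
$$
With respect to it $\Delta=0\oplus\cS\dS\oplus\dS\cS$. So $\Delta$ is self-adjoint with kernel $\calH$, and
$$
 H:=\Delta^{\frac12}=0\oplus|\dS|\oplus|\cS|.
$$
Test forms lie in the domain of every positive power of $H$. Negative powers are defined by the spectral theorem on $\calH^\perp$.

Let $\dS=U|\dS|=|\cS|U$ be the polar decomposition. The partial isometry $U$ raises the degree by one. It maps the second summand unitarily onto the third and vanishes on the other two. Therefore $U$ and $U^*$ commute with $H$, and
\begin{equation}\label{polar}
 \dS=HU,\qquad \cS=HU^*,\qquad \|w\|^2=\|Uw\|^2+\|U^*w\|^2\quad\text{for } w\in\calH^\perp .
\end{equation}

Put $V=\Lambda^1_\C T^*\Sigma\oplus\Lambda^2_\C T^*\Sigma$, so that two-forms on $M$ are time-dependent sections of $V$. On $L^2(\Sigma;V)$ define
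$$
 L=\begin{pmatrix}0&-\rmi\cS\\ \rmi\dS&0\end{pmatrix}=HS,
 \qquad
 S=\begin{pmatrix}0&-\rmi U^*\\ \rmi U&0\end{pmatrix}.
$$
For $v=(-E,B)$ the equation $\rmi\dot v=Lv$ is the Maxwell evolution $\dot E=\cS B$, $\dot B=-\dS E$.

The operator $S$ is self-adjoint and commutes with $H$, and $S^2=U^*U\oplus UU^*$ is a projection. Hence $L^2(\Sigma;V)$ is the orthogonal sum of the eigenspaces of $S$ for $1,-1,0$, and on these $L$ equals $H,-H,0$ respectively. It follows that $L$ is self-adjoint and that
\begin{equation}\label{parts}
 |L|=HS^2,\qquad L_\pm:=\tfrac12(|L|\pm L)=\tfrac12H(S^2\pm S),\qquad H=\pm L\ \text{ on }\ \overline{\rg L_\pm}.
\end{equation}
By \eqref{polar}, on test forms we have
\begin{equation}\label{modulus}
 |L|=HU^*U\oplus HUU^*=\Delta^{-\frac12}\cS\dS\;\oplus\;\dS\Delta^{-\frac12}\cS .
\end{equation}

\subsection{Finite propagation speed}
A wave that starts away from the obstacles does not notice them for a short time. This is classical (compare \cite{Ch}). To cover arbitrary open sets we include a proof, by Gaffney's method of exponential weights \cite{Ga}.

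\begin{Prp}\label{speed}
Let $\calO$ be open with compact closure in $\Sigma$. Then there is $t_0>0$ such that $e^{-\rmi tL}u=e^{-\rmi tL_\circ}u$ for all $u\in C_0^\infty(\calO;V)$ and $|t|<t_0$.
\end{Prp}

\begin{proof}
If $\phi\in C_0^\infty(\Sigma)$ and $v\in\dom L_\circ$, then $\phi v\in\dom L\cap\dom L_\circ$ and
\begin{equation}\label{leibniz}
 L(\phi v)=L_\circ(\phi v)=\phi L_\circ v+\ell(\der\phi)v,
\end{equation}
where the endomorphism $\ell(\xi)$ of $V$ is linear in the covector $\xi$. For the one-form component of $v$ this follows by approximation with test forms on $\Sigma_\circ$. For the two-form component it is the Leibniz rule for distributions.

Fix a real $\chi\in C_0^\infty(\Sigma)$ equal to one on $\calO$, and $t_0>0$ with $\sup\|\ell(\der\chi)\|\leq1/t_0$. Let $v(t)=e^{-\rmi tL_\circ}u$ and $\rho=e^{n(1-\chi)}$ with $n>0$. Since $\rho-e^n\in C_0^\infty(\Sigma)$ and $\der\rho=-n\rho\,\der\chi$, equation \eqref{leibniz} gives
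$$
 \left|\partial_t\la\rho v,v\ra\right|=\left|\la\ell(\der\rho)v,v\ra\right|\leq\frac n{t_0}\la\rho v,v\ra .
$$
Now $\rho=1$ on $\calO$ and $\rho=e^n$ outside $\supp\chi$, so by Gronwall's inequality
$$
 e^n\,\|v(t)\|^2_{L^2(\Sigma_\circ\setminus\supp\chi)}\leq\la\rho v(t),v(t)\ra\leq e^{n|t|/t_0}\|u\|^2 .
$$
Letting $n\to\infty$ shows that $v(t)$ is supported in $\supp\chi$ for $|t|<t_0$. Apply \eqref{leibniz} with $\phi=1$ on $\supp\chi$. For these $t$ it gives $v(t)\in\dom L$ and $\rmi\dot v=Lv$. Thus $e^{\rmi tL}v(t)$ is constant and equal to $u$.
\end{proof}

\section{The two-point function of the field strength}

We recall the definition of the states from \cite[Sections 4.4 and 5.1]{St}. To a real test one-form $J$ on $M$ one associates the solution
\begin{equation}\label{green}
 A(t)=(GJ)(t)=\int_\R\frac{\sin((t-t')H)}{H}\,J(t')\,\der t'
\end{equation}
of the wave equation, and the one-particle vector
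\begin{equation}\label{kappa}
 \kappa(J)=H^{\frac12}A(0)+\rmi H^{-\frac12}Q\dot A(0).
\end{equation}
The operator $Q$ serves to remove zero modes. In \cite{St} it is the identity on the $\der t$-component. On the spatial component it has the form $1-\sum_j\la\cdot,\psi_j\ra\psi_j'$, where $\psi_j\in\calH$ and $\psi'_j$ is either $\psi_j$ or a compactly supported approximation of it. In particular $Q$ is the identity on $\calH^\perp$. Nothing else about $Q$ will be used, and in our setting it may be any linear map with this property.

The field strength $\mathbf F(f)$, for a real test two-form $f$, is the vector potential smeared with $J=\tilde\delta f$. The reduced state $\omega^F$ of \cite{St} is given by the vacuum expectation values of the operators $2^{-1/2}\big(a(\kappa(\tilde\delta f))+a^*(\kappa(\tilde\delta f))\big)$, where $a$ and $a^*$ are the annihilation and creation operators for the product $[\cdot,\cdot]$. In other words, it is the quasifree state with two-point function
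\begin{equation}\label{state}
 \omega_2^F(f_1,f_2)=\tfrac12\big[\kappa(\tilde\delta f_2),\kappa(\tilde\delta f_1)\big].
\end{equation}
The same formulae on $\Sigma_\circ$ define $\omega^F_{\circ,2}$. The next proposition includes the fact that these definitions make sense.

\begin{Prp}\label{twopoint}
For every real test two-form $f$ on $M$ the vector $\kappa(\tilde\delta f)$ is well defined and independent of $Q$. Moreover,
\begin{equation}\label{wightman}
 \omega_2^F(f_1,f_2)=\int_\R\int_\R\big\la L_+e^{-\rmi(t-t')L}f_2(t'),f_1(t)\big\ra\,\der t\,\der t' .
\end{equation}
\end{Prp}

\begin{proof}
For a test form $w$ on $M$ put $\hat w=\int e^{\rmi tH}w(t)\,\der t$. Positive powers of $H$ can be taken under the integral, and integration by parts shows that the transform of $\dot w$ is $-\rmi H\hat w$. Let $f=(\alpha,\beta)$ and $J=\tilde\delta f$. By \eqref{green}, \eqref{codiff} and \eqref{polar},
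$$
 \dot A(0)-\rmi HA(0)=\hat J=H\big(U^*\hat\alpha,\ \rmi\hat\alpha+U^*\hat\beta\big).
$$
Taking real parts shows that $\dot A(0)\in\rg H$. So $\dot A(0)$ is fixed by $Q$ and lies in the domain of $H^{-\frac12}$. This proves the first claim and gives
$$
 \kappa(\tilde\delta f)=\rmi H^{-\frac12}\hat J=\rmi\,(U^*p,\ \rmi p+U^*q),\qquad (p,q)=H^{\frac12}\hat f\in\calH^\perp .
$$
For any $v=(p,q)\in L^2(\Sigma;V)$ orthogonal to $\calH$, the last identity in \eqref{polar} yields
$$
 -\|U^*p\|^2+\|\rmi p+U^*q\|^2
 =\|Up\|^2+\|U^*q\|^2+2\operatorname{Re}\la\rmi Up,q\ra
 =\la(S^2+S)v,v\ra .
$$
By polarisation and \eqref{parts},
\begin{equation}\label{positive}
 \omega_2^F(f_1,f_2)=\tfrac12\big\la(S^2+S)H^{\frac12}\hat f_2,H^{\frac12}\hat f_1\big\ra=\la L_+\hat f_2,\hat f_1\ra .
\end{equation}
This is \eqref{wightman}, because $H=L$ on $\overline{\rg L_+}$.
\end{proof}

One also sees directly that $\omega^F$ is a state. Positivity is \eqref{positive}, and the linear relations between the fields hold because $\kappa(J)$ depends only on $GJ$. Finally, with $A_j=G\tilde\delta f_j$, equations \eqref{kappa} and \eqref{state} give the canonical commutator
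$$
 \omega_2^F(f_1,f_2)-\omega_2^F(f_2,f_1)=-\rmi\big([\dot A_1(0),A_2(0)]-[A_1(0),\dot A_2(0)]\big).
$$

\section{Comparison of the states with and without obstacles}

By Proposition \ref{twopoint}, applied on $\Sigma$ and on $\Sigma_\circ$, the distribution $\sigma=\omega_2^F-\omega_{\circ,2}^F$ on $M\times M$ is the kernel of $K(t-t')$, where
$$
 K(t)=L_+e^{-\rmi tL}-L_{\circ,+}e^{-\rmi tL_\circ}.
$$

\begin{Thm}\label{smooth}
Let $\calO$ and $t_0$ be as in Proposition \ref{speed}. Then the kernel $k(t,x,y)$ of $K(t)$ is smooth on $(-t_0,t_0)\times\calO\times\calO$. In particular, $\sigma$ is smooth in a neighbourhood of $\{t=t'\}$ in $M\times M$.
\end{Thm}

\begin{proof}
Let $Z=\{z=t+\rmi s \mid |t|<t_0,\ s\in\R\}$. For $z\in Z$ and $u\in C_0^\infty(\calO;V)$ define $K(z)u\in L^2(\calO;V)$ to be the restriction to $\calO$ of
$$
 \begin{cases}
  L_+e^{-\rmi zL}u-L_{\circ,+}e^{-\rmi zL_\circ}u&\text{if } s\leq0,\\
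  L_-e^{-\rmi zL}u-L_{\circ,-}e^{-\rmi zL_\circ}u&\text{if } s\geq0.
 \end{cases}
$$
Here $L_\pm e^{-\rmi zL}$ is the function $\max(\pm\lambda,0)e^{-\rmi z\lambda}$ of $L$. For $\pm s\leq0$ this function is bounded by $|\lambda|$. By the spectral theorem each line therefore has norm at most $2\|Lu\|$, is continuous in $z$, and is holomorphic for $s\neq0$. At $s=0$ the two lines differ by
$$
 (e^{-\rmi tL}-e^{-\rmi tL_\circ})Lu,
$$
which vanishes by Proposition \ref{speed}, since $Lu=L_\circ u\in C_0^\infty(\calO;V)$. By Morera's theorem $K(z)u$ is holomorphic on all of $Z$.

By \eqref{parts} the spaces $\overline{\rg L_\pm}$ reduce $\Delta$, and $\Delta=L^2$ on them. The same holds on $\Sigma_\circ$, and $\Delta=\Delta_\circ$ on test forms in $\calO$. Hence for $u,v\in C_0^\infty(\calO;V)$
\begin{equation}\label{wave}
 \la K(z)u,\Delta v\ra=\la K(z)\Delta u,v\ra=-\partial_z^2\la K(z)u,v\ra,
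\end{equation}
first for $s\neq0$ and then on $Z$ by continuity.

The bound $\|K(z)u\|\leq2\|Lu\|$ shows that $u\mapsto K(\cdot)u$ is continuous from $C_0^\infty(\calO;V)$ to $L^2_{\mathrm{loc}}(Z\times\calO;V)$. This map therefore has a Schwartz kernel $k(z,x,y)$ on $Z\times\calO\times\calO$. Write $\Delta_x$ for $\Delta$ acting in $x$, and $\Delta_y$ for its transpose acting in $y$. On holomorphic functions $\partial_z^2=\partial_t^2=-\partial_s^2$, so \eqref{wave} says that $\Delta_xk=\Delta_yk=-\partial_t^2k=\partial_s^2k$. Consequently
$$
 \left(\Delta_x+\Delta_y-\partial_t^2-3\partial_s^2\right)k=0 .
$$
The principal symbol of this operator is scalar and positive definite in the covariables of $(t,s,x,y)$. By elliptic regularity $k$ is smooth. Since $K(z)u$ is continuous in $z$, the function $k(z,\cdot,\cdot)$ is the kernel of $K(z)$ for every $z\in Z$, in particular for real $z$. The last assertion follows because any two points of $\Sigma$ lie in a common set $\calO$.
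\end{proof}

\subsection{The renormalised energy density}
For a classical field $F=E\wedge\der t+B$ put $\tau F=\epsilon E\wedge\der t+\mu^{-1}B$. Its stress energy tensor is\footnote{The overall sign is that of the component formulae in \cite[Section 6.1]{St} and of \cite[Theorem 6.4]{St}. The index expression displayed there, if evaluated with $g_{00}=-1$, has the opposite sign. With that choice the right hand side of \eqref{formula} changes sign and nothing else is affected.}
$$
 T_{jk}=\tfrac14g_{jk}F_{mn}(\tau F)^{mn}-F_{jm}(\tau F)_k{}^{m},
 \qquad\text{so that}\qquad
 T_{00}=-\tfrac12\big(\la E,E\ra+\la B,B\ra\big).
$$
Let $(e_a)$ be a real local frame of $V$, orthonormal for $\la\cdot,\cdot\ra$ and independent of $t$. Put $F_a=[F,e_a]=\la(-E,B),e_a\ra$. Then each $T_{jk}$ is a quadratic form in the components $F_a$ with coefficients independent of $t$, and
\begin{equation}\label{classical}
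 T_{00}=-\frac12\sum_aF_a^2 .
\end{equation}
In the quantum theory, $F_a$ smeared with a test function $\phi$ becomes $\mathbf F(\phi e_a)$. The difference of the expectation values of $F_a(t,x)F_b(t',y)$ in the two states is thus the scalar distribution $\sigma_{ab}(\phi_1\otimes\phi_2)=\sigma(\phi_1e_a,\phi_2e_b)$. The following is \cite[Definition 6.2]{St}, written in a frame instead of in coordinates.

\begin{Def}
If $\sigma$ is smooth near the diagonal, the renormalised stress energy tensor at $(t,x)$ is obtained from the classical one by replacing each product $F_aF_b$ by $\sigma_{ab}(t,x,t,x)$.
\end{Def}

\begin{Thm}\label{main}
The renormalised stress energy tensor of $\omega^F$ with respect to $\omega_\circ^F$ is well defined, smooth on $M$ and independent of $t$. Its component $T_{00}$ at $(t,x)$ equals
$$
 -\frac14\tr_{\Lambda^1T_x^*\Sigma}\left((\Delta^{-\frac12}-\Delta_\circ^{-\frac12})\,\cS\dS\right)
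 -\frac14\tr_{\Lambda^2T_x^*\Sigma}\left(\dS(\Delta^{-\frac12}-\Delta_\circ^{-\frac12})\,\cS\right),
$$
and both operators in this formula have smooth kernels on $\Sigma\times\Sigma$.
\end{Thm}

\begin{proof}
By Theorem \ref{smooth}, near the diagonal $\sigma_{ab}$ is the smooth function
$$
 \sigma_{ab}(t,x,t',y)=\la k(t-t',x,y)e_b(y),e_a(x)\ra .
$$
Its restriction to the diagonal does not depend on $t$, which proves the first assertion. Since $L=L_\circ$ on test forms, the smooth function $k(0,\cdot,\cdot)$ on $\Sigma\times\Sigma$ is the kernel of
$$
 K(0)=L_+-L_{\circ,+}=\tfrac12\big(|L|-|L_\circ|\big).
$$
Hence \eqref{classical} gives
$$
 T_{00}(t,x)=-\tfrac12\tr k(0,x,x)=-\tfrac14\tr_{V_x}\big(|L|-|L_\circ|\big).
$$
By \eqref{modulus}, $|L|-|L_\circ|$ is the direct sum of the two operators in the statement.
\end{proof}

\begin{Remark}
The matrix $k(0,x,x)$ determines the other components as well. It is block diagonal, so the components $T_{0j}$ with $j>0$, which are bilinear in $E$ and $B$, vanish. The spatial components are obtained by inserting its two blocks into the classical Maxwell stress tensor.
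\end{Remark}

\begin{thebibliography}{99}

\bibitem{BB} I. Bia{\l}ynicki-Birula, \emph{Photon wave function}, Progress in Optics \textbf{36} (1996), 245--294.

\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, \emph{$L_2$-theory of the Maxwell operator in arbitrary domains}, Russian Math. Surveys \textbf{42} (1987), no.~6, 75--96.

\bibitem{BL} J. Br\"uning and M. Lesch, \emph{Hilbert complexes}, J. Funct. Anal. \textbf{108} (1992), 88--132.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem{Ch} P. R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.

\bibitem{CS} A. P. Contini and A. Strohmaier, \emph{Hadamard states for spacetimes with timelike boundaries}, arXiv:2609.13358.

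\bibitem{FS} Y.-L. Fang and A. Strohmaier, \emph{A mathematical analysis of Casimir interactions I: The scalar field}, arXiv:2104.09763.

\bibitem{FR} S. A. Fulling and S. N. M. Ruijsenaars, \emph{Temperature, periodicity and horizons}, Phys. Rep. \textbf{152} (1987), 135--176.

\bibitem{Ga} M. P. Gaffney, \emph{The conservation property of the heat equation on Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{12} (1959), 1--11.

\bibitem{GW} C. G\'erard and M. Wrochna, \emph{Analytic Hadamard states, Calder\'on projectors and Wick rotation near analytic Cauchy surfaces}, arXiv:1706.08942.

\bibitem{Kay} B. S. Kay, \emph{Casimir effect in quantum field theory}, Phys. Rev. D \textbf{20} (1979), 3052--3062.

\bibitem{Ma} K. Masuda, \emph{Anti-locality of the one-half power of elliptic differential operators}, Publ. Res. Inst. Math. Sci. \textbf{8} (1972), 207--210.

\bibitem{St} A. Strohmaier, \emph{The classical and quantum photon field for non-compact manifolds with boundary and in possibly inhomogeneous media}, Comm. Math. Phys. \textbf{387} (2021), 1441--1489, arXiv:2011.12601.

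\bibitem{SW1} A. Strohmaier and A. Waters, \emph{Geometric and obstacle scattering at low energy}, Comm. Partial Differential Equations \textbf{45} (2020), 1451--1511.

\bibitem{SW2} A. Strohmaier and A. Waters, \emph{The relative trace formula in electromagnetic scattering and boundary layer operators}, arXiv:2111.15331.

\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations I. Basic Theory}, second edition, Springer, New York, 2011.

\end{thebibliography}

\end{document}
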